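\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{restated}{Theorem \ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bN}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Almost disjoint families of countable sets with no one-point intersections are $2$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is almost disjoint if any two of its edges have finite intersection. We prove that an almost disjoint hypergraph with countably infinite edges is $2$-colourable whenever no two edges share exactly one vertex. This answers a question of Komj\'ath recorded by Erd\H{o}s in 1987. More generally, $p$ colours suffice if no sunflower with $p$ petals has a one-vertex kernel, and this is best possible for every $p \geq 2$. The result also holds for list colourings.
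\end{abstract}

\section{Introduction}

Hypergraph colouring began with infinite sets. A colouring of the vertices of a hypergraph $\cH$ is \emph{proper} if no edge is monochromatic, and the \emph{chromatic number} $\chi(\cH)$ is the least number of colours in a proper colouring. Bernstein~\cite{Ber08} showed that countably many infinite sets can always be properly coloured with two colours, and Miller~\cite{Mil37} introduced the name \emph{Property B} for $2$-colourability. Since the work of Miller and of Erd\H{o}s and Hajnal~\cite{EH61}, a central question has been which restrictions on the intersections of edges guarantee this property. In this paper every edge has at least two vertices, \emph{countable} means finite or countably infinite, and there is no limit on the number of vertices or edges. We work in ZFC.

Call $\cH$ \emph{almost disjoint} if $e \cap f$ is finite for all distinct edges $e$ and $f$. Miller proved that a family of countably infinite sets is $2$-colourable if its pairwise intersections have size bounded by some fixed integer. Finiteness alone is far from sufficient: Elekes and Hoffmann~\cite{EH75} constructed almost disjoint families of countably infinite sets with arbitrarily large chromatic number. For finite hypergraphs the relevant obstruction is a small intersection. A well-known observation of Lov\'asz~\cite[Problem 13.33]{Lov79} says that a finite hypergraph is $2$-colourable if no two edges meet in exactly one vertex. Komj\'ath asked whether this remains true in the almost disjoint setting. His question was recorded by Erd\H{o}s~\cite{Erd87} and is Problem 602 in Bloom's collection~\cite{Blo}.

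\begin{problem}[Komj\'ath, see \cite{Erd87}]\label{prob:komjath}
Let $\cH$ be a family of countably infinite sets such that $|e \cap f|$ is finite and different from $1$ for all distinct $e, f \in \cH$. Must $\cH$ be $2$-colourable?
\end{problem}

Komj\'ath showed that countably many colours suffice, even if infinite intersections are allowed (see \cite{Erd87,Blo}). To our knowledge, no finite bound was known for the families in Problem~\ref{prob:komjath}.

Lov\'asz's observation is proved by colouring greedily, and the same proof works whenever the vertices can be well-ordered so that every edge has a last vertex. Such \emph{maximising} well-orders are known to exist under stronger hypotheses, such as bounded intersections; see Csern\'ak and Soukup~\cite{CS21}, who build on work of Klim\'o and of Komj\'ath. Without one, an edge can become monochromatic in the limit although no single step is at fault. We overcome this difficulty and give a positive answer.

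\begin{theorem}\label{thm:main}
Every family of countably infinite sets whose pairwise intersections are finite and never of size $1$ is $2$-colourable.
\end{theorem}

We obtain Theorem~\ref{thm:main} from a result that allows one-vertex intersections and measures their cost at each vertex. A \emph{sunflower with $p$ petals and kernel $\{v\}$} consists of $p$ edges containing $v$, any two of which meet only in $v$. Following Berge~\cite[Chapter 4]{Berge}, the \emph{$\beta$-degree} $d(v)$ of a vertex $v$ is the supremum of the number of petals in such a sunflower. The hypothesis of Theorem~\ref{thm:main} implies that $d(v) \leq 1$ for every $v$. Given a list $L(v)$ of colours for each vertex $v$, an \emph{$L$-colouring} gives each vertex a colour from its own list. In a finite hypergraph, the greedy algorithm finds a proper $L$-colouring provided that $|L(v)| > d(v)$ for every $v$. Our main theorem says that exactly the same lists suffice for almost disjoint hypergraphs with countable edges.

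\begin{theorem}\label{thm:general}
Let $\cH$ be an almost disjoint hypergraph with countable edges. Suppose that each vertex $v$ has a finite list $L(v)$ of colours with $|L(v)| > d(v)$. Then $\cH$ has a proper $L$-colouring.
\end{theorem}

In particular, if $p \geq 2$ and such a hypergraph has no sunflower with $p$ petals and a one-vertex kernel, then $\chi(\cH) \leq p$. Theorem~\ref{thm:main} is the case $p = 2$.

Section~\ref{sec:setup} sets up the argument and Section~\ref{sec:proof} carries it out. The hypothesis on $\beta$-degrees cannot be dropped, by the examples of Elekes and Hoffmann. Neither can almost disjointness. Any two members of a non-principal ultrafilter on $\bN$ have infinite intersection, so all its $\beta$-degrees equal $1$, and yet every colouring of $\bN$ with finitely many colours has a colour class in the ultrafilter. In Section~\ref{sec:sharp} we show that the bound $\chi(\cH) \leq p$ is attained for every $p$, even when all edges are infinite.

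Our approach comes from the work of Hendrey, Illingworth, Kam\v{c}ev and Tan~\cite{HIKT24} on $c$-strong colourings of finite hypergraphs. They examine how new edges meet the regions formed by a finite list of earlier edges. If colouring these regions keeps failing, they extract a \emph{bromeliad}, a sequence of edges with nested cores and disjoint petals. Their final contradiction rests on the finiteness of its \emph{crown}, the intersection of its first two edges. Almost disjointness keeps crowns finite even when edges are infinite, and this lets us adapt their strategy. We use their idea but none of their results.

\section{Proof outline and definitions}\label{sec:setup}

Almost all of the work takes place inside a countable subhypergraph, so we begin by fixing notation for one. In this section, and in Section~\ref{sec:proof} up to and including Corollary~\ref{cor:countable}, let
\[
\cM = \{f_1, f_2, \dotsc\}
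\]
be a hypergraph with countably infinitely many edges, listed without repetition, that satisfies the hypotheses of Theorem~\ref{thm:general}. We call $a$ the \emph{index} of $f_a$. Put
\[
U_0 = \emptyset, \qquad U_m = f_1 \cup \dotsb \cup f_m, \qquad W = \bigcup_{m \in \bN} U_m,
\]
where $\bN = \{1, 2, \dotsc\}$. The set $W$ is countable, and we will colour it one \emph{layer} $U_r \setminus U_{r-1}$ at a time. Almost disjointness will be used through the fact that an edge of index greater than $m$ has finite intersection with $U_m$.

We will choose $\cM$ so that every other edge of $\cH$ meets each $U_m$ in the same way as infinitely many edges of $\cM$. The following sets therefore stand in for the edges outside $\cM$.

\begin{definition}
A set $S \subseteq U_m$ is \emph{frequent on $U_m$} if infinitely many edges $f \in \cM$ satisfy $f \cap U_m = S$.
\end{definition}

\begin{remark}\label{rmk:frequent}
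If $S$ is frequent on $U_m$, then $S$ is finite, and $S \cap U_r$ is frequent on $U_r$ for every $r \leq m$.
\end{remark}

Next comes our infinite counterpart of a bromeliad. The parts of its edges inside a fixed set $U_b$ are only required to converge, and need not be nested. The parts outside $U_b$ play the role of petals, and they eventually avoid any given edge.

\begin{definition}
Let $b \in \bN$. A sequence $(e_1, e_2, \dotsc)$ of distinct edges of $\cM$ is a \emph{rosette} with \emph{base} $b$ and \emph{core} $K \subseteq W$ if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for every $m \in \bN$, we have $e_n \cap U_m \subseteq U_b$ for all sufficiently large $n$;
\item\label{R2} for every finite $Z \subseteq W$, we have $e_n \cap Z = K \cap Z$ for all sufficiently large $n$.
\end{enumerate}
\end{definition}

The two conditions imply that $K \subseteq U_b$. The core may be infinite, and it need not be contained in any of the $e_n$.

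A \emph{partial colouring} gives some of the vertices $v \in W$ a colour from $L(v)$. With respect to a partial colouring, a set is \emph{$c$-pure} if all of its coloured vertices have colour $c$. Thus a set with no coloured vertices is $c$-pure for every $c$. A rosette is \emph{$c$-pure} if all of its edges are.

\begin{definition}
A rosette is \emph{bad} for a partial colouring if it is $c$-pure for some colour $c$, its core is non-empty, and every vertex of its core is coloured. A partial colouring is \emph{safe} if it has no bad rosette.
\end{definition}

\begin{remark}\label{rmk:pure}
By \ref{R2}, the core of a $c$-pure rosette is $c$-pure. A rosette that is $c$-pure for a partial colouring is also $c$-pure for every restriction of that colouring. The empty colouring is safe.
\end{remark}

Suppose that $U_b$ has been coloured safely and that $v \in U_b$ has colour $c$. We would like finitely many further layers to meet all but finitely many of the $c$-pure edges through $v$. If no finite number of layers does so, then we can extract a bad rosette, which is impossible (Lemma~\ref{lem:cover}). We then colour these layers so that no frequent set meeting them is monochromatic in colour $c$. This deals with every edge through $v$ that lies outside $\cM$, however many there are. Repeating the step for each $v \in W$ deals with all edges outside $\cM$ that meet $W$.

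It remains to keep the colouring safe. The key point is that rosettes can be treated like edges when building a sunflower: because crowns are finite, an edge of large index eventually meets the members of a rosette exactly as it meets the core (Lemma~\ref{lem:crown}). It follows that all the constraints we impose on a vertex $z$ exclude at most $d(z)$ colours between them (Lemma~\ref{lem:vertex}). Since cores can be infinite, safety could still be lost in the limit as we colour an infinite layer. We prevent this with a second application of Lemma~\ref{lem:cover} (see Lemma~\ref{lem:layer}).

\section{The proof of Theorem~\ref{thm:general}}\label{sec:proof}

We start with two facts about rosettes. Neither uses the assumption on $\beta$-degrees.

\begin{lemma}[Crowns stabilise]\label{lem:crown}
Let $(e_1, e_2, \dotsc)$ be a rosette with base $b$ and core $K$, and let $f \in \cM$ have index greater than $b$. Then $f \cap e_n = f \cap K$ for all sufficiently large $n$.
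\end{lemma}

\begin{proof}
The set $Z = f \cap U_b$ is finite, and $f \cap K \subseteq Z$. Applying \ref{R1} with $m$ equal to the index of $f$ gives $f \cap e_n \subseteq Z$ for all large $n$. By \ref{R2}, the sets $e_n$ and $K$ agree on $Z$ for all large $n$.
\end{proof}

\begin{lemma}[Finding finite covers]\label{lem:cover}
Consider a safe partial colouring, a vertex $t$ of colour $c$, and $b \in \bN$. There are an integer $m \geq b$ and a finite set $Z \subseteq W$ of uncoloured vertices such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cover:a} every $c$-pure edge that contains $t$ and has index greater than $m$ meets $Z \cup (U_m \setminus U_b)$;
\item\label{cover:b} if a $c$-pure rosette has base $b$ and its core $K$ contains $t$, then $K$ meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take finite sets $Z_1 \subseteq Z_2 \subseteq \dotsb$ whose union is the set of uncoloured vertices of $W$. Suppose that \ref{cover:a} fails with $m = n$ and $Z = Z_n$ for every $n \geq b$. Then for each such $n$ there is a $c$-pure edge $e_n$ of index greater than $n$ that contains $t$ and is disjoint from $Z_n \cup (U_n \setminus U_b)$.

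The indices of the $e_n$ tend to infinity, so we may pass to a subsequence of distinct edges. As $W$ is countable, a diagonal argument gives a further subsequence along which the membership of each vertex is eventually constant. This subsequence is a $c$-pure rosette with base $b$. Its core contains $t$ and is disjoint from every $Z_n$, so the rosette is bad. This contradicts safety, and hence \ref{cover:a} holds for some $m$ and $Z$.

Now let $(e_1, e_2, \dotsc)$ be any rosette as in \ref{cover:b}. For large $n$, the edge $e_n$ has index greater than $m$, contains $t$, is disjoint from $U_m \setminus U_b$, and agrees with $K$ on $Z$. By \ref{cover:a} it meets $Z$, and so $K$ does too.
\end{proof}

The next lemma describes a single step of the colouring. Of the four rules in it, \ref{F4} is the usual greedy rule and \ref{F3} preserves safety at this step. Rule \ref{F1} will take care of frequent sets, and \ref{F2} will preserve safety in the limit.

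\begin{lemma}[Colouring one vertex]\label{lem:vertex}
Consider a safe partial colouring whose domain is contained in $U_r$, an uncoloured vertex $z \in U_r$, and two colours $i$ and $j$, possibly equal. Call a colour $c$ \emph{forbidden} if at least one of the following holds.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $c = i$, and there is a set $S$, frequent on $U_r$, such that $z \in S$ and every vertex of $S \setminus \{z\}$ has colour $c$.
\item\label{F2} $c = j$, and there is a $c$-pure rosette whose core $K$ satisfies $z \in K \subseteq U_r$.
\item\label{F3} There is a $c$-pure rosette whose core $K$ contains $z$, and every vertex of $K \setminus \{z\}$ is coloured.
\item\label{F4} There is an edge $f \in \cM$ containing $z$ such that every vertex of $f \setminus \{z\}$ has colour $c$.
\end{enumerate}
Then some colour in $L(z)$ is not forbidden, and giving $z$ any such colour produces a safe partial colouring.
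\end{lemma}

\begin{proof}
Let $c_1, \dotsc, c_s$ be distinct forbidden colours. We will show that $s \leq d(z)$, which proves the first assertion. The \emph{type} of a forbidden colour is the number of the first rule that forbids it. Order the colours so that their types are non-decreasing, and note that at most one has type 1 and at most one has type 2. For each colour, fix a set, rosette or edge that witnesses its type. Let $B$ be an integer that is at least the base of each of these finitely many rosettes.

We choose edges $g_1, \dotsc, g_s$ in order, so that for each $a$:
\begin{itemize}
\item $g_a$ is $c_a$-pure and contains $z$;
\item $g_h \cap g_a = \{z\}$ for all $h < a$;
\item if $c_a$ has type 1, 2 or 3, then the index of $g_a$ is greater than $B$.
\end{itemize}

Suppose that $c_a$ has type 1, with witness $S$. Then $a = 1$. As $S$ is frequent, we can choose $g_1$ of index greater than $B$ with $g_1 \cap U_r = S$. This edge is $c_1$-pure because all coloured vertices lie in $U_r$.

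Suppose next that $c_a$ has type 2 or 3, witnessed by a rosette $(e_1, e_2, \dotsc)$ with core $K$. We claim that $g_h \cap K = \{z\}$ for every $h < a$. Both sets contain $z$.
\begin{itemize}
\item If $c_a$ has type 3, then every vertex of $K \setminus \{z\}$ has colour $c_a$. None of these vertices lies in the $c_h$-pure edge $g_h$.
\item If $c_a$ has type 2, then $c_h$ has type 1, with witness $S$ say, and $g_h \cap K \subseteq g_h \cap U_r = S$. Every vertex of $S \setminus \{z\}$ has colour $c_h$, and so none of them lies in the $c_a$-pure set $K$.
\end{itemize}
This proves the claim. Each $g_h$ with $h < a$ has index greater than $B$, so Lemma~\ref{lem:crown} gives $g_h \cap e_n = \{z\}$ for all large $n$. For all large $n$ the edge $e_n$ also contains $z$ and has index greater than $B$. We take $g_a$ to be one such $e_n$.

Finally, if $c_a$ has type 4, let $g_a$ be the witnessing edge. Every vertex of $g_a \setminus \{z\}$ has colour $c_a$, so $g_a$ meets each earlier $g_h$ only in $z$.

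Since edges have at least two vertices, $g_1, \dotsc, g_s$ are distinct. They form a sunflower with kernel $\{z\}$, and so $s \leq d(z) < |L(z)|$.

Now give $z$ a colour that is not forbidden, and suppose that the new colouring has a bad rosette, which is $c$-pure and has core $K$. The rosette was $c$-pure before $z$ was coloured. It was not bad then, so $z \in K$. Hence $z$ has received colour $c$. But the rosette shows that $c$ was forbidden by \ref{F3}, a contradiction.
\end{proof}

We can now colour a whole layer. As in the usual construction of maximising well-orders (see~\cite{CS21}), one vertex of the layer is held back until the end.

\begin{lemma}[Colouring one layer]\label{lem:layer}
Let $r \in \bN$, let $N = U_r \setminus U_{r-1}$, and let $i$ be a colour. Every safe partial colouring with domain $U_{r-1}$ extends to a safe partial colouring with domain $U_r$ in which
\begin{enumerate}[label=\textup{(\roman*)}]
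\item\label{layer:i} no set that is frequent on $U_r$ and meets $N$ is monochromatic in colour $i$;
\item\label{layer:ii} no edge of $\cM$ that is contained in $U_r$ and meets $N$ is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N \neq \emptyset$. Fix $z^* \in N$ and put $N' = N \setminus \{z^*\}$. Every vertex of $N$ will be coloured by an application of Lemma~\ref{lem:vertex} with the given $r$ and $i$. Only the colour $j$ will vary.

List the countably many pairs $(t, b) \in N' \times \bN$ in a sequence, and carry out the following round for each pair in turn.
\begin{enumerate}[label=(\arabic*)]
\item If $t$ is uncoloured, colour it using Lemma~\ref{lem:vertex} with $j = i$.
\item\label{step:cover} Apply Lemma~\ref{lem:cover} to the current colouring, $t$ and $b$, obtaining a finite set $Z$ of uncoloured vertices.
\item\label{step:colour} Colour the vertices of $Z \cap N'$ one at a time, using Lemma~\ref{lem:vertex} with $j$ equal to the colour of $t$.
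\end{enumerate}
Each round colours finitely many vertices, so the colouring is safe at every step and the lemmas do apply. Let $\psi$ be the union of all these colourings. Its domain is $U_{r-1} \cup N'$.

We claim that $\psi$ is safe. Suppose that it has a bad rosette, which is $c$-pure and has base $b$ and core $K \subseteq U_{r-1} \cup N'$. By Remark~\ref{rmk:pure}, the rosette is $c$-pure throughout the process. The initial colouring was safe, so $K \not\subseteq U_{r-1}$ and there is a vertex $t \in K \cap N'$. This vertex has colour $c$. Consider the round for $(t, b)$. By Lemma~\ref{lem:cover}\ref{cover:b}, the set $Z$ found in step~\ref{step:cover} contains a vertex $z \in K$. As $z$ was uncoloured at that time, it lies in $N'$, and so it was coloured in step~\ref{step:colour} with $j = c$. Our rosette shows that $c$ was then forbidden by \ref{F2}. Thus $\psi(z) \neq c$, although $K$ is $c$-pure for $\psi$. This contradiction proves the claim.

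We may therefore colour $z^*$ using Lemma~\ref{lem:vertex} with $j = i$. The result is a safe partial colouring with domain $U_r$.

For \ref{layer:i}, let $S$ be frequent on $U_r$ and meet $N$. Since $S$ is finite, some vertex $z \in S \cap N$ is the last vertex of $S$ to be coloured. If all other vertices of $S$ have colour $i$, then $i$ was forbidden at $z$ by \ref{F1}.

For \ref{layer:ii}, let $f_a \subseteq U_r$ meet $N$, so that $a \geq r$. If $a = r$, then $f_a$ contains $z^*$, and if $a > r$, then $f_a = f_a \cap U_r$ is finite. In both cases $f_a$ has a last vertex to be coloured, and this vertex lies in $N$. By \ref{F4}, the edge $f_a$ is not monochromatic.
\end{proof}

By choosing the colour $i$ suitably in each layer, we can attend to the vertices of $W$ one after another.

\begin{corollary}\label{cor:countable}
There is a proper $L$-colouring of $\cM$ with the following property. For every $v \in W$ there is an integer $m$ such that $v \in U_m$ and no set that is frequent on $U_m$ and contains $v$ is monochromatic.
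\end{corollary}

\begin{proof}
Start with the empty colouring and colour the layers in order, always using Lemma~\ref{lem:layer}. However the colours $i$ are chosen, the resulting colouring of $W$ is proper. Indeed, given an edge $f \in \cM$, take the least $r$ with $f \subseteq U_r$ and apply Lemma~\ref{lem:layer}\ref{layer:ii}.

To choose the colours $i$, list the vertices of $W$ in a sequence and carry out one phase for each. In the phase for $v$, first colour finitely many further layers, with arbitrary choices of $i$, to reach a safe colouring $\varphi$ whose domain $U_b$ contains $v$. Let $c = \varphi(v)$. Apply Lemma~\ref{lem:cover} to $\varphi$, $v$ and $b$, and then increase $m$ so that $m > b$ and $Z \subseteq U_m$. Since $Z$ is disjoint from $U_b$, we obtain that
\begin{equation}\label{eq:cover}
f_a \cap (U_m \setminus U_b) \neq \emptyset \quad \text{whenever $a > m$, $v \in f_a$ and $f_a$ is $c$-pure for $\varphi$.} \tag{$\ast$}
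\end{equation}
Complete the phase by colouring the layers $U_r \setminus U_{r-1}$ for $b < r \leq m$, taking $i = c$ each time.

Suppose that some set $S$ is frequent on $U_m$, contains $v$ and is monochromatic. Its colour must be $c$. Choose $a > m$ with $f_a \cap U_m = S$. Then $f_a$ contains $v$ and is $c$-pure for $\varphi$, so \eqref{eq:cover} shows that $S$ meets $U_r \setminus U_{r-1}$ for some $r$ with $b < r \leq m$. By Remark~\ref{rmk:frequent}, the set $S \cap U_r$ is frequent on $U_r$. It meets the layer $U_r \setminus U_{r-1}$ and is monochromatic in colour $c$, contrary to Lemma~\ref{lem:layer}\ref{layer:i}.
\end{proof}

We now leave the fixed hypergraph $\cM$ behind. The passage to hypergraphs of arbitrary size is a standard closure argument.

\begin{lemma}[Colouring a closed set]\label{lem:closed}
Let $\cH$ and $L$ be as in Theorem~\ref{thm:general}, and suppose that $\cH$ has an edge. There are a non-empty union $W$ of edges of $\cH$ and an $L$-colouring of $W$ such that every edge of $\cH$ that meets $W$ contains two vertices of $W$ with different colours.
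\end{lemma}

\begin{proof}
We may assume that $\cH$ has infinitely many edges. Otherwise, add infinitely many pairwise disjoint edges on new vertices, give these vertices lists of size two, and discard them at the end. Let $\cM_0$ be a countably infinite set of edges that includes at least one of the original edges.

Given a countable set $\cM_n$ of edges, enlarge it to $\cM_{n+1}$ as follows. For each union $U$ of finitely many edges of $\cM_n$ and each finite $S \subseteq U$, consider the edges $e \in \cH$ with $e \cap U = S$. If there are finitely many, add them all. Otherwise, add a countably infinite set of them. Edges are countable, so there are only countably many pairs $(U, S)$, and $\cM_{n+1}$ is countable.

Let $\cM = \bigcup_n \cM_n$. Deleting edges does not increase $\beta$-degrees, so $\cM$ satisfies the hypotheses of Theorem~\ref{thm:general}. List its edges, define $U_m$ and $W$ as in Section~\ref{sec:setup}, and colour $W$ using Corollary~\ref{cor:countable}. Every edge of $\cM$ then receives at least two colours.

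Let $e \in \cH \setminus \cM$ contain a vertex $v \in W$, and let $m$ be the integer given for $v$ by Corollary~\ref{cor:countable}. The set $S = e \cap U_m$ is finite because $\cH$ is almost disjoint. Also, $U_m$ is a union of finitely many edges of some $\cM_n$, so the pair $(U_m, S)$ was considered in the construction. Since $e$ was not added, infinitely many edges $f$ with $f \cap U_m = S$ were. Thus $S$ is frequent on $U_m$. It contains $v$, and so it is not monochromatic.
\end{proof}

The main theorem follows by repeating Lemma~\ref{lem:closed} until no edges remain.

\begin{restated}
Let $\cH$ be an almost disjoint hypergraph with countable edges. Suppose that each vertex $v$ has a finite list $L(v)$ of colours with $|L(v)| > d(v)$. Then $\cH$ has a proper $L$-colouring.
\end{restated}

\begin{proof}
Call an $L$-colouring of a set $X$ of vertices \emph{finished} if every edge that meets $X$ contains two vertices of $X$ with different colours. The empty colouring is finished, and so is the union of any chain of finished colourings. By Zorn's lemma there is a finished colouring that is maximal under extension. Let $X$ be its domain.

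Suppose that the hypergraph $\cH'$ formed by the edges disjoint from $X$ has an edge. Applying Lemma~\ref{lem:closed} to $\cH'$ gives a colouring of a non-empty set $W$ disjoint from $X$. An edge of $\cH$ that meets $X \cup W$ either meets $X$, or belongs to $\cH'$ and meets $W$. Hence the combined colouring of $X \cup W$ is finished, contradicting maximality.

So every edge meets $X$ and already receives two colours. Giving each remaining vertex any colour from its list completes a proper $L$-colouring.
\end{proof}

\section{Sharpness for hypergraphs with infinite edges}\label{sec:sharp}

The complete graph $K_p$ has all $\beta$-degrees equal to $p - 1$, so the lists in Theorem~\ref{thm:general} cannot be shortened. Infinite edges are often easier to colour than finite ones, as the theorems of Bernstein and Miller illustrate, and one might expect a better bound when there are no finite edges. There is none. To see this, we place a copy of $K_p$ at each node of a tree and use the familiar fact that distinct branches of a tree are almost disjoint.

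\begin{theorem}\label{thm:sharp}
For every integer $p \geq 2$ there is an almost disjoint hypergraph $\cH$ on a countable vertex set such that
\begin{itemize}
\item every edge of $\cH$ is infinite;
\item $\cH$ has no sunflower with $p$ petals and a one-vertex kernel;
\item $\chi(\cH) = p$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $[p] = \{1, \dotsc, p\}$. Let $\Sigma$ be the finite alphabet of pairs $(Q, c)$, where $Q$ is a two-element subset of $[p]$ and $c \in [p-1]$. The vertices of $\cH$ are the pairs $(w, x)$, where $w$ is a finite word over $\Sigma$ and $x \in [p]$. Consider an infinite word $\eta = (Q_0, c_0)(Q_1, c_1)\dotsb$ over $\Sigma$. Let $\eta|n$ be the word formed by its first $n$ letters, and let $c(\eta)$ be the least value that occurs infinitely often among the $c_n$. For each such $\eta$, the hypergraph $\cH$ has the edge
\[
e_\eta = \bigcup_{n \,:\, c_n = c(\eta)} \{\eta|n\} \times Q_n.
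\]
Every edge is infinite. Distinct infinite words have only finitely many prefixes in common, so $\cH$ is almost disjoint.

An edge containing $(w, x)$ meets $\{w\} \times [p]$ in one of the $p - 1$ pairs that contain $(w, x)$. Among any $p$ such edges, two use the same pair and hence share a second vertex. This gives the second property, and Theorem~\ref{thm:general} then gives $\chi(\cH) \leq p$.

Finally, consider any colouring of the vertices with colours from $[p-1]$. We build a word $\eta$ one letter at a time. Given $\eta|n$, two of the $p$ vertices in $\{\eta|n\} \times [p]$ have the same colour, so we may choose $(Q_n, c_n)$ such that both vertices of $\{\eta|n\} \times Q_n$ have colour $c_n$. Every vertex of $e_\eta$ then has colour $c(\eta)$. Hence $\chi(\cH) \geq p$.
\end{proof}

\section{Open problems}

Theorems~\ref{thm:general} and~\ref{thm:sharp} determine the largest chromatic number of an almost disjoint hypergraph with countable edges and a given finite maximum $\beta$-degree. Countability matters in our proof because it allows each vertex of $W$ to be dealt with after finitely many layers, while the later edges still have finite intersection with the coloured set. We do not know whether it is needed in the statement.

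\begin{problem}\label{prob:uncountable}
Is it a theorem of ZFC that every almost disjoint hypergraph in which no two edges share exactly one vertex is $2$-colourable, whatever the sizes of its edges?
\end{problem}

Csern\'ak and Soukup~\cite{CS21} found maximising well-orders for almost disjoint families of sets of a fixed size $\kappa \geq \beth_\omega$, and for $\kappa \geq \aleph_2$ under the generalised continuum hypothesis. The greedy argument therefore handles these cases of Problem~\ref{prob:uncountable}.

The \emph{$1$-intersection graph} $\cH^{[1]}$ has the edges of $\cH$ as its vertices, two being adjacent when they share exactly one vertex. Gy\'arf\'as, Riasanovsky and Sherman-Bennett~\cite{GRS15} noted that $\chi(\cH) \leq \chi(\cH^{[1]}) + 1$ for finite hypergraphs. A sunflower with a one-vertex kernel is a clique in $\cH^{[1]}$, so Theorem~\ref{thm:general} extends this inequality to almost disjoint hypergraphs with countable edges, whenever $\chi(\cH^{[1]})$ is finite. Bl\'azsik and Lemons~\cite{BL24} saved one colour for finite hypergraphs whose $1$-intersection graph is bipartite. Their proof uses a finite recolouring process, which leaves the following question.

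\begin{problem}
Let $\cH$ be an almost disjoint hypergraph with countable edges such that $\cH^{[1]}$ is bipartite. Must $\cH$ be $2$-colourable?
\end{problem}

\end{document}
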